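\documentclass[amsmath,amssymb,aps,prl]{revtex4}
\begin{document}

\title{The random matrix ensemble of neutrinos in a turbulent medium:\\
from partial to complete depolarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turbulence in a supernova makes the neutrino $S$ matrix random. It has been conjectured that $S$ is
Haar distributed once the neutrinos are depolarized, while its distribution short of that limit was
left open. We prove the conjecture for $N$ flavors in a statistically uniform medium with Gaussian
turbulence of any amplitude. For weak turbulence on a slowly varying profile we obtain the ensemble
at every depth. For three flavors we give the distribution of each survival and crossing probability
explicitly, including the passage from two flavor to three flavor depolarization. We then find the
exact rate at which this ensemble becomes Haar: every joint moment of the probabilities, of any order
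and for any $N$, is within $\exp(-\int\lambda)$ of its limit, where $\lambda$ is the slowest
relaxation rate of the mean probabilities. This extends to the whole matrix a spectral gap identity
known for a single column.
\end{abstract}

\maketitle

\noindent{\it Introduction}

The neutrinos from a Galactic supernova will carry a record of the explosion and of their own mixing
parameters. Turbulence behind the shock can erase that record by driving the flavors toward an equal
mixture. Because the turbulence is random, so are the survival and crossing probabilities
$P_{ij}=|S_{ij}|^2$. Kneller \cite{K} proposed describing them with Random Matrix Theory. He
conjectured that in the depolarized limit $S$ consists of Haar distributed blocks, and deduced that
each probability in a block of size $N$ has the density
\begin{equation}
f(x)=(N-1)(1-x)^{N-2}. \label{haar}
\end{equation}
He left open the distributions away from this limit, one of which appeared in his simulations as a
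stage between $N=2$ and $N=3$.

These distributions have since been studied numerically \cite{KV,KM}, while analytic work on neutrinos
has concentrated on means and variances \cite{LB,Fogli,FG,Bao}. More is known in neighboring fields.
Haar limits have been obtained for two levels driven by Markov noise \cite{AB}, and for controllable
systems in a Markovian approximation \cite{BBK}. The mode amplitudes of a weakly disordered waveguide
converge to a diffusion \cite{PK,BGW}, of a type that also governs the eigenvectors of Dyson's
Brownian motion \cite{BY}. The probabilities in \emph{one column} of such a diffusion form the
`Brownian energy process', and Kim \& Sau \cite{KS} proved that its spectral gap equals that of the
equation for the means. For the \emph{whole matrix}, Alon \& Puder \cite{AP} conjectured a related
reduction for jump processes on $U(N)$, and proved it for mean-field and codimension one weights.
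Caputo, Quattropani \& Sau \cite{CQS} recently settled the one column case of that conjecture.
The whole matrix is what matters here, since an observed flux generally involves several columns.

The plan of this paper is as follows. We first prove the Haar conjecture with no weak coupling or
Markov assumption. We then derive the weak turbulence ensemble. Its form is the one known from
waveguides, but our derivation admits the sharply cut off spectrum used for supernovae. We solve this
ensemble for three flavors. Finally we prove our principal result, equations (\ref{gap}) and
(\ref{bound}), which gives the exact depolarization rate of the whole matrix for every $N$ and every
set of couplings. To our knowledge it is new in the mathematical literature as well.

\medskip
\noindent{\it Turbulence And The Neutrino $S$ Matrix}

We use the model of \cite{K}, in which the electron neutrino potential is $V(1+F(r))$. Overall phases
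are unobservable, so we remove all traces and take $S\in SU(N)$. Let $k_i$ be the eigenvalues of the
mean Hamiltonian, $\Delta_{ij}=k_i-k_j$ their splittings and $U$ the matter mixing matrix. When the
mean density is constant, the matter basis equation is
\begin{equation}
\imath\frac{dS}{dr}=\left[K+F(r)\,W\right]S,\qquad K={\rm diag}(k_i),\qquad
W_{ij}=V\,U_{ei}^*U_{ej}\quad(i\neq j), \label{schr}
\end{equation}
with $S(0,0)=1$. The field $F$ is stationary and Gaussian, with zero mean, continuous realizations and
covariance
\begin{equation}
B(s)=\langle F(r)F(r+s)\rangle=\int_{-\infty}^{\infty}E(k)\,e^{\imath ks}\,dk .
\end{equation}
The usual supernova spectrum \cite{KM} is
$E=C_\star^2(\alpha-1)(k_\star/|k|)^\alpha/2k_\star$ for $|k|>k_\star$ and zero otherwise, with
$\alpha=5/3$. We hold $k_\star$ fixed in all limits.

We study the ensemble through the averages $\langle\pi(S)\rangle$, where $\pi$ is a finite dimensional
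unitary representation of $SU(N)$ with scalar product $(\cdot,\cdot)$. A matrix and the generator that
represents its traceless part are given the same symbol, and $e_{ij}$ are the matrix units. The
\emph{zero weight space} ${\cal Z}$ consists of the vectors fixed by all diagonal elements of $SU(N)$.
Every product of probabilities is a matrix element on such a space:
\begin{equation}
P_{i_1j_1}\cdots P_{i_mj_m}=(v_I,\pi(S)\,v_J),\qquad \pi(S)=S^{\otimes m}\otimes (S^*)^{\otimes m},
\label{mono}
\end{equation}
where $v_I=|i_1\ldots i_m\rangle\otimes|i_1\ldots i_m\rangle$ is a unit vector in ${\cal Z}$. Each pair
of states defines an $SU(2)$ subgroup, whose squared spin we call $J_{ij}^2$. This operator preserves
${\cal Z}$, where it equals $e_{ji}e_{ij}$ and has eigenvalues $l(l+1)$ with $l$ an integer.

\medskip
\noindent{\it Depolarization At Any Amplitude}

Let $K$ and $W$ be constant, with the $|\Delta_{ij}|$, $i<j$, nonzero and distinct. Call the pair $ij$
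coupled if $W_{ij}\neq0$ and $E$ is bounded below by a positive constant near $\Delta_{ij}$. We prove:

\emph{If the coupled pairs connect all $N$ states then, whatever the amplitude, $S(R,0)$ converges in
distribution to the Haar measure as $R\to\infty$.}

Equation (\ref{haar}) then follows. By the Peter--Weyl theorem it is enough to show that
$\langle\pi(S)\rangle\to0$ for each nontrivial irreducible $\pi$. The idea is to extract from $F$ many
independent wave packets, each of which shrinks this average.

For each coupled pair choose two real, rapidly decreasing functions $\varphi$ for which
$\int\varphi\,e^{\imath\Delta_{ij}r}dr$ equals $1$ and $\imath$ respectively. Take their Fourier
transforms $\hat\varphi$ to be supported so close to $\pm\Delta_{ij}$ that $E$ is bounded below there,
and that zero and all other splittings are excluded. Label all these functions $\varphi_a$. The
matrices
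\begin{equation}
X_a=\int\varphi_a(r)\,e^{\imath Kr}We^{-\imath Kr}\,dr
\end{equation}
are $W_{ij}e_{ij}+{\rm h.c.}$ and $\imath W_{ij}e_{ij}+{\rm h.c.}$ Since the coupled pairs connect all
the states, the $\imath X_a$ generate the Lie algebra of $SU(N)$.

Let $S_G$ solve (\ref{schr}) with $F$ replaced by a continuous function $G$. Adding a packet
$\xi\cdot\varphi=\sum_a\xi_a\varphi_a$ gives
\begin{equation}
S_{G+\xi\cdot\varphi}(t,-t)=S_G(t,0)\,\Omega_t(\xi,G)\,S_G(0,-t), \label{omega}
\end{equation}
where $\Omega_t$ is the ordered exponential of
$-\imath\,\xi\cdot\varphi(r)\,S_G(r,0)^\dagger WS_G(r,0)$ over $[-t,t]$. Because the $\varphi_a$ are
integrable, $\Omega_t$ converges as $t\to\infty$ to a limit $\Omega$, uniformly in $G$. Hence $\Omega$
is continuous under locally uniform convergence of $G$. Let the $\xi_a$ be independent centered
Gaussians of variance $\delta^2>0$, and define the continuous function
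\begin{equation}
\rho(G)=\big\|\langle\pi(\Omega(\xi,G))\rangle_\xi\big\|\le1 .
\end{equation}
We claim that $\rho(0)<1$. Otherwise there is a unit vector $v$ for which the unit vectors
$\pi(\Omega(\xi,0))v$ have an average of norm one, so that they do not depend on $\xi$.
Differentiating at $\xi=0$ gives $X_av=0$ for every $a$. Then $v$ is invariant under $SU(N)$, which is
impossible.

Now fix an integer $n$, divide $[0,R]$ into $n$ equal cells with centers $r_m$, and put
$\varphi_{am}(r)=\varphi_a(r-r_m)$. By Bessel's inequality, the kernel
$B(r-r')-\delta^2\sum_{a,m}\varphi_{am}(r)\varphi_{am}(r')$ is positive semidefinite if the Gram matrix
$(2\pi)^{-2}\int\hat\varphi_{am}\hat\varphi_{bm'}^*E^{-1}dk$ has norm at most $\delta^{-2}$. The entries
with $m\neq m'$ vanish as $R\to\infty$, by the Riemann--Lebesgue lemma. We may therefore fix $\delta$
independently of $n$ and, for large $R$, write
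\begin{equation}
F=G+\sum_{m=1}^n\xi_m\cdot\varphi(r-r_m),
\end{equation}
where the centered Gaussian field $G$ and the vectors $\xi_1,\ldots,\xi_n$ are independent.

In each cell we drop the packets centered in other cells, apply (\ref{omega}), and replace $\Omega_t$
by $\Omega$. The mean error is at most a constant times $n\sum_a\int_{|r|>R/2n}|\varphi_a|\,dr$, which
tends to zero. At fixed $G$ the cells are now independent, so
\begin{equation}
\|\langle\pi(S)\rangle\|\le\Big\langle\prod_{m=1}^n\rho(G_m)\Big\rangle+o(1),\qquad G_m(r)=G(r_m+r).
\end{equation}
As $R\to\infty$ the covariance between different $G_m$ tends to zero, and that of each $G_m$ tends to
$B(r-r')-\delta^2\sum_a\varphi_a(r)\varphi_a(r')$. The $G_m$ are tight, since each differs from a
translate of the stationary field $F$ by $n$ packets. They therefore converge jointly in distribution
to independent copies of one centered Gaussian field $G_\infty$, and
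$\limsup\|\langle\pi(S)\rangle\|\le\langle\rho(G_\infty)\rangle^n$. The support of a centered Gaussian
measure contains the origin \cite{Bog}, and $\rho(0)<1$, so $\langle\rho(G_\infty)\rangle<1$. Since $n$
is arbitrary, the proof is complete.

\medskip
\noindent{\it The Ensemble At Finite Depth}

To describe partial depolarization we replace $F$ by $\epsilon F$. We let $V$, $K$ and $U$ be twice
continuously differentiable functions of the depth $\tau=\epsilon^2r$ on a finite interval, and assume:
\begin{itemize}
\item[(i)] The $k_i$ are distinct, and two different pairs have equal $|\Delta_{ij}|$ only on a set of
depths of measure zero.
\item[(ii)] $B(s)=B_1\sin(k_\star s)/s+O(s^{-2})$ at large $s$, where $B_1$ is a constant and
$k_\star>0$ never equals any $|\Delta_{ij}|$.
\end{itemize}
The supernova spectrum has the form in (ii), as two integrations by parts show. Let $\Pi$ be the
projector onto ${\cal Z}$. We prove:

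\emph{As $\epsilon\to0$, $\Pi\langle\pi(S)\rangle\Pi$ converges to the solution on ${\cal Z}$ of}
\begin{equation}
\frac{dM}{d\tau}=-{\cal L}M,\quad M(0)=1,\qquad {\cal L}=\sum_{i<j}\gamma_{ij}J_{ij}^2,\qquad
\gamma_{ij}=2\pi V^2|U_{ei}|^2|U_{ej}|^2E(\Delta_{ij}). \label{ens}
\end{equation}
By (\ref{mono}) this determines the limiting joint distribution of all the $P_{ij}$.

The matter basis Hamiltonian is now $K+\epsilon FW+\epsilon^2D$, with
$D=-\imath U^\dagger dU/d\tau$. Gaussian integration by parts \cite{Nov} gives, for
$\bar\pi=\langle\pi(S(r,0))\rangle$, the exact equation
\begin{equation}
\frac{d\bar\pi}{dr}=-\imath(K+\epsilon^2D)\bar\pi
-\epsilon^2W\int_0^rB(s)\,\big\langle Z(s)\,\pi(S(r,0))\big\rangle\,ds, \label{FN}
\end{equation}
where $Z(s)=S(r,r-s)\,W(r-s)\,S(r,r-s)^\dagger$. Write
$S(r,r-s)=T(s)\exp(-\imath\int_{r-s}^rK)$, so that $\|dT/ds\|=O(\epsilon|F(r-s)|+\epsilon^2)$. The
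average in (\ref{FN}) is then $\sum_{i,j}e^{-\imath\Phi_{ij}(s)}g_{ij}(s)$, where
\begin{equation}
\Phi_{ij}(s)=\int_{r-s}^r\Delta_{ij},\qquad
g_{ij}(s)=W_{ij}(r-s)\,\big\langle (Te_{ij}T^\dagger)\,\pi(S(r,0))\big\rangle .
\end{equation}
We have $g_{ij}(0)=W_{ij}e_{ij}\bar\pi$ and $dg_{ij}/ds=O(\epsilon)$.

Define $b_{ij}(s)=\int_s^rB(s')e^{-\imath\Phi_{ij}(s')}ds'$. By (ii), the phases
$\pm k_\star s-\Phi_{ij}$ have derivatives that are bounded away from zero and have bounded total
variation. Integration by parts therefore gives $b_{ij}(s)=O(1/(1+s))$, uniformly in $\epsilon$. Since
$r=O(\epsilon^{-2})$, a second integration by parts gives
\begin{equation}
\int_0^rBe^{-\imath\Phi_{ij}}g_{ij}\,ds=b_{ij}(0)\,g_{ij}(0)+\int_0^rb_{ij}\frac{dg_{ij}}{ds}\,ds
=b_{ij}(0)\,W_{ij}e_{ij}\bar\pi+O(\epsilon\ln\epsilon^{-1}).
\end{equation}
The same tail bound shows that, for each $\tau>0$, $b_{ij}(0)\to\beta(\Delta_{ij})$ with
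$\beta(\omega)=\int_0^\infty B(s)e^{-\imath\omega s}ds$. Thus
\begin{equation}
\frac{d\bar\pi}{d\tau}=-\frac{\imath}{\epsilon^2}K\bar\pi
-\Big[\imath D+\sum_{i,j,k,l}\beta(\Delta_{ij})W_{kl}W_{ij}\,e_{kl}e_{ij}\Big]\bar\pi+o(1),
\end{equation}
with a bounded remainder. In particular $\exp(\imath\epsilon^{-2}\int K\,d\tau)\,\bar\pi$ has a
uniformly bounded derivative.

Apply $\Pi$, which annihilates $K$, and integrate over $\tau$. A term that changes the weight is an
equicontinuous function multiplied by a rapid oscillation, of frequency $\Delta_{ij}/\epsilon^2$ or
$(\Delta_{ij}+\Delta_{kl})/\epsilon^2$. By (i) this frequency is nonzero almost everywhere, so the
integral of the term tends to zero. The diagonal generators vanish on ${\cal Z}$, which leaves only the
terms $\beta(\Delta_{ij})|W_{ij}|^2e_{ji}e_{ij}$ with $i\neq j$. Since
$\beta(\omega)+\beta(-\omega)=2\pi E(\omega)$, they sum to ${\cal L}$. Gronwall's inequality now yields
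(\ref{ens}).

For the means, (\ref{ens}) is the rate equation
\begin{equation}
\frac{d\langle P\rangle}{d\tau}=-\Lambda\langle P\rangle,\qquad
(\Lambda v)_i=\sum_{j\neq i}\gamma_{ij}(v_i-v_j). \label{mean}
\end{equation}
The matrix $\Lambda$ annihilates constant vectors. We denote by $\lambda$ its smallest eigenvalue on
the vectors with zero sum.

\medskip
\noindent{\it Predictions For Three Flavors}

\noindent{\it Arbitrary Rates}

Let $\pi_n$ be the representation of $SU(3)$ on polynomials of degree $n$ in a vector $\psi$ and degree
$n$ in $\psi^*$, taken modulo multiples of $|\psi|^2$. Its zero weight space consists of the forms of
degree $n$ in $x_i=|\psi_i|^2$, modulo $x_1+x_2+x_3$. From
$e_{ij}=\psi_i\,\partial/\partial\psi_j-\psi_j^*\,\partial/\partial\psi_i^*$ one finds
\begin{equation}
J_{ij}^2=(x_i-x_j)(\partial_i-\partial_j)-x_ix_j(\partial_i-\partial_j)^2,\qquad
\partial_i=\partial/\partial x_i .
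\end{equation}
We eliminate $x_3$ and use the basis $u_b=x_1^ax_2^b$, with $b=0,\ldots,n$ and $a=n-b$. Then
\begin{align}
J_{23}^2u_b&=b(b+1)\,u_b+b^2u_{b-1},\nonumber\\
J_{13}^2u_b&=a(a+1)\,u_b+a^2u_{b+1},\label{tri}\\
J_{12}^2u_b&=(2ab+n)\,u_b-a^2u_{b+1}-b^2u_{b-1}.\nonumber
\end{align}
These operators sum to $n(n+2)$, and each has the simple eigenvalues $l(l+1)$, $l=0,\ldots,n$. The same
tridiagonal structure is known from superintegrable systems on the sphere \cite{KMP}.

The vector $p_i=x_i^n$ spans the kernel of the $J^2$ belonging to the other two states. We scale the
invariant scalar product so that the $p_i$ are unit vectors. Then $(p_i,\cdot)$ is the left null vector
of the same $J^2$, and (\ref{tri}) gives
\begin{equation}
(p_1,u_b)=\frac{(-1)^b}{b+1},\qquad (p_2,u_b)=\frac{(-1)^a}{a+1},\qquad
(p_3,u_b)=\frac{(-1)^n\,a!\,b!}{(n+1)!}. \label{left}
\end{equation}
In particular,
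\begin{equation}
(p_i,p_j)=\omega_n\equiv\frac{(-1)^n}{n+1}\qquad(i\neq j). \label{overlap}
\end{equation}

We use two standard facts about the complex projective plane \cite{Hel}. First, the $\pi_n$ are the only
irreducible representations of $SU(3)$ that contain a zero weight $SU(2)$ singlet. Second, their
spherical functions are $(p_i,\pi_n(S)p_j)={\cal P}_n(P_{ij})/(n+1)$, where ${\cal P}_n(x)$ is the
Jacobi polynomial $P_n^{(1,0)}(2x-1)$. These polynomials obey $|{\cal P}_n|\le n+1$ and
$\int_0^12(1-x){\cal P}_n{\cal P}_m\,dx=\delta_{nm}/(n+1)$. Expanding in them, we find that in the
ensemble (\ref{ens}) the probability $P_{ij}$ has the density
\begin{equation}
f_{ij}(x)=2(1-x)\sum_{n=0}^\infty(n+1)^2\,(p_i,M_n(\tau)\,p_j)\,{\cal P}_n(x). \label{dens}
\end{equation}
Here $M_n$ is the $(n+1)\times(n+1)$ solution of (\ref{ens}) with the matrices (\ref{tri}), and the
scalar product is given by (\ref{left}). The $n=0$ term is (\ref{haar}).

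To check convergence, let $\gamma_{\rm mid}$ be the middle one of the three rates. Any two of the $J^2$
sum to at least $n(n+2)-n(n+1)=n$, so ${\cal L}\ge n\gamma_{\rm mid}$ and
$\|M_n\|\le\exp(-n\int\gamma_{\rm mid}\,d\tau)$. The series converges uniformly as soon as this integral
is positive.

\smallskip
\noindent{\it From Two Flavor To Three Flavor Depolarization}

In a normal hierarchy, turbulence near the H resonance mainly mixes $\nu_2$ and $\nu_3$. Let
$\gamma_{23}\to\infty$ throughout the region, with the other rates fixed. The component orthogonal to
$p_1$ is damped at a rate of at least $2\gamma_{23}$, so after a vanishing initial interval it is
$O(1/\gamma_{23})$. The component along $p_1$ then obeys a closed equation, in which
$(p_1,J_{12}^2p_1)=(p_1,J_{13}^2p_1)=n(n+2)/2$. Hence $M_n\to e^{-n(n+2)\Gamma}p_1(p_1,\cdot)$, where
$\Gamma=\frac12\int(\gamma_{12}+\gamma_{13})\,d\tau$, and (\ref{dens}) becomes
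\begin{align}
f_{11}(x)&=2(1-x)\sum_n(n+1)^2\,e^{-n(n+2)\Gamma}\,{\cal P}_n(x),\nonumber\\
f_{1j}(x)=f_{j1}(x)&=2(1-x)\sum_n(-1)^n(n+1)\,e^{-n(n+2)\Gamma}\,{\cal P}_n(x),\label{cross}\\
f_{ij}(x)&=2(1-x)\sum_ne^{-n(n+2)\Gamma}\,{\cal P}_n(x),\qquad i,j\in\{2,3\}.\nonumber
\end{align}
The first line is the classical heat kernel of the projective plane. As $\Gamma\to0$, $P_{11}$
concentrates at unity and the probabilities in the $23$ block become uniform. As $\Gamma\to\infty$, all
nine densities become triangular. One parameter therefore describes the whole passage from $N=2$ to
$N=3$. For antineutrinos in an inverted hierarchy the labels $1$ and $2$ are exchanged.

\medskip
\noindent{\it The Rate Of Depolarization}

We return to arbitrary $N$ and prove:

\emph{For all rates $\gamma_{ij}\ge0$, and every representation of $SU(N)$ without invariant vectors,}
\begin{equation}
{\cal L}\ge\lambda\quad\text{\emph{on }}{\cal Z}. \label{gap}
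\end{equation}
\emph{Consequently, in the ensemble (\ref{ens}), for every order $m$ and every choice of indices,}
\begin{equation}
\Big|\langle P_{i_1j_1}\cdots P_{i_mj_m}\rangle-\langle P_{i_1j_1}\cdots P_{i_mj_m}\rangle_{\rm Haar}\Big|
\le\exp\Big(-\int_0^\tau\lambda\,d\tau'\Big). \label{bound}
\end{equation}

To obtain (\ref{bound}) from (\ref{gap}), split the representation in (\ref{mono}) into its invariant
vectors and their complement. On the former $M=1$, which gives the Haar average. On the latter
$\|M\|\le\exp(-\int\lambda)$. The exponent cannot be improved, because for constant rates (\ref{mean})
shows that the matrix $\langle P_{ij}\rangle-1/N$ has norm exactly $e^{-\lambda\tau}$.

For $N=2$, (\ref{gap}) is just $l(l+1)\ge2$ for $l\ge1$, so we take $N\ge3$. We need one deep input, the
theorem of Caputo, Liggett \& Richthammer \cite{CLR}. It states that in any unitary representation of
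the permutation group, with $\sigma_{ij}$ the transpositions,
\begin{equation}
A\equiv\sum_{i<j}\gamma_{ij}(1-\sigma_{ij})\ge\lambda
\quad\text{on the orthogonal complement of the symmetric vectors.} \label{CLR}
\end{equation}
Permutations of the states act on ${\cal Z}$, since the phases needed to give them unit determinant act
trivially there. This link between the two groups is close to one used in \cite{AP}. The difficulty is
that (\ref{CLR}) says nothing about symmetric vectors, and ${\cal L}$ mixes these with the rest. We
reduce this difficulty to a problem about functions of pairs, which we then solve.

\smallskip
\noindent{\it Reduction To Pairs}

Take $f\in{\cal Z}$ and let $f_0$ be its symmetric part. The transposition $\sigma_{ij}$ is a rotation
by $\pi$ in the $ij$ subgroup, so on zero weight vectors of spin $l$ it equals $(-1)^l$. Therefore
\begin{equation}
J_{ij}^2-(1-\sigma_{ij})\ \ge0\quad\text{on }{\cal Z},\qquad\text{and is}\ \ge6\ \text{on the even
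spins }l\ge2. \label{surplus}
\end{equation}
If $f_0=0$ then (\ref{CLR}) and (\ref{surplus}) give $(f,{\cal L}f)\ge\lambda(f,f)$, so we assume
$f_0\neq0$.

Let $Q_{ij}$ be the projector onto the spins $l\neq0$ of the pair $ij$. A vector annihilated by every
$Q_{ij}$ is invariant under $SU(N)$, so $\sum_{i<j}Q_{ij}$ is invertible on ${\cal Z}$. This sum also
commutes with permutations. Hence $f_0=\sum_{i<j}Q_{ij}h$ for a symmetric vector $h$. The vectors
$Q_{ij}h$ have a common nonzero norm, and we define
\begin{equation}
t_{ij}=\frac{Q_{ij}h}{\|Q_{ij}h\|},\qquad y_{ij}=(t_{ij},f),\qquad
{\cal D}=\sum_{i<j}\gamma_{ij}|y_{ij}|^2 .
\end{equation}
Each $t_{ij}$ is even under $\sigma_{ij}$ and has no $l=0$ component, so (\ref{surplus}) gives
\begin{equation}
(f,{\cal L}f)\ge(f,Af)+6{\cal D}. \label{first}
\end{equation}

Permutations act on the $t_{ij}$ by permuting their labels. The overlap of two different $t$'s
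therefore takes one real value $g_1$ when the pairs share a state, and one value $g_2$ when they are
disjoint. We claim that
\begin{equation}
g_1\ge\tfrac16,\qquad 0\le g_2\le1. \label{g}
\end{equation}
The bounds on $g_2$ hold because $Q_{12}$ and $Q_{34}$ are commuting projectors. For $g_1$, consider
$Q=Q_{12}+Q_{13}+Q_{23}$ on the zero weight space of an irreducible representation of the $SU(3)$
subgroup acting on states $1,2,3$. If the representation is not one of the $\pi_n$ then $Q=3$. In
$\pi_0$ we have $Q=0$. In $\pi_n$ with $n\ge1$ we have $Q=3-\sum_ip_i(p_i,\cdot)$. By (\ref{overlap}),
the nonzero eigenvalues of the last sum are among $1+2\omega_n$ and $1-\omega_n$, and neither exceeds
$5/3$. Thus $Q^2\ge\frac43Q$ in all cases. Taking the expectation in $h$ gives $3+6g_1\ge4$, as claimed.
(The value $4/3$ is the three site case of the mean-field gap in \cite{AP}. The device of squaring a
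three site sum is borrowed from \cite{Cap}.)

Any function of unordered pairs decomposes uniquely as
\begin{equation}
y_{ij}=c+(w_i+w_j)+z_{ij},\qquad \sum_iw_i=0,\qquad\sum_{j\neq i}z_{ij}=0, \label{dec}
\end{equation}
with $z=0$ when $N=3$. The three parts are orthogonal and belong to inequivalent irreducible
representations of the permutation group. Their squared norms are $\binom N2|c|^2$, $(N-2)|w|^2$ and
$|z|^2=\sum_{i<j}|z_{ij}|^2$. They are eigenvectors of the Gram matrix of the $t_{ij}$, with the
respective eigenvalues
\begin{align}
\theta_0&=1+2(N-2)g_1+\tfrac12(N-2)(N-3)g_2,\nonumber\\
\theta_1&=1+(N-4)g_1-(N-3)g_2,\label{theta}\\
\theta_2&=1-2g_1+g_2.\nonumber
\end{align}
If one of these vanishes then so does that part of $y$, and the corresponding terms below are omitted.
Put
\begin{equation}
X=z^\dagger(A-\lambda)z,\qquad Y=w^\dagger(\Lambda-\lambda)w .
\end{equation}
We have $X\ge0$ by (\ref{CLR}), and $Y\ge0$ by the definition of $\lambda$.

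The span of the $t_{ij}$ is invariant under permutations and contains $f_0$. The component of $f$
orthogonal to this span therefore has no symmetric part, and by (\ref{CLR}) it contributes a nonnegative
amount to $(f,(A-\lambda)f)$. The component in the span is the sum of three orthogonal pieces. Each is
the image of one part of (\ref{dec}), divided by the corresponding $\sqrt{\theta}$, under an isometry
that commutes with permutations. On these three parts the quadratic form of $A-\lambda$ equals
$-\lambda\binom N2|c|^2$, $(N-2)Y$ and $X$. So (\ref{first}) becomes
\begin{equation}
(f,({\cal L}-\lambda)f)\ge6{\cal D}+\frac{N-2}{\theta_1}Y+\frac{X}{\theta_2}
-\frac{N(N-1)}{2\theta_0}\lambda|c|^2 .
\end{equation}
With $\kappa=2(N-2)/N$, it remains to prove that
\begin{equation}
\frac{2\theta_0}{N\theta_2}\,X+\frac{\theta_0}{\theta_1}\,\kappa Y+\frac{12\theta_0}{N}\,{\cal D}
\ge(N-1)\lambda|c|^2 . \label{goal}
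\end{equation}

\smallskip
\noindent{\it An Inequality For Pairs}

We hold one member of the pair fixed and apply the definition of $\lambda$ to the other, in the spirit
of \cite{KS}. For each state $k$ define a vector $v^k$ by
\begin{equation}
v^k_i=z_{ki}+\frac2Nw_i\quad(i\neq k),\qquad v^k_k=-c-\Big(2-\frac2N\Big)w_k .
\end{equation}
Each of these vectors satisfies
\begin{equation}
\sum_{i<j}\gamma_{ij}|v^k_i-v^k_j|^2\ge\lambda\Big(|v^k|^2-\frac1N\Big|\sum_iv_i^k\Big|^2\Big),
\label{poinc}
\end{equation}
and we sum this inequality over $k$.

On the left, fix the pair $ij$. Since $\sum_{k\neq i,j}(z_{ki}-z_{kj})=0$, the terms with $k\neq i,j$
contribute
\[
\sum_{k\neq i,j}|z_{ki}-z_{kj}|^2+\frac{4(N-2)}{N^2}|w_i-w_j|^2 ,
\]
and the first sum is $z^\dagger(1-\sigma_{ij})z$. For $k=i$ and $k=j$ the differences are, up to sign,
$y_{ij}\pm(1-2/N)(w_i-w_j)$. These two terms contribute $2|y_{ij}|^2+2(1-2/N)^2|w_i-w_j|^2$. The left
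sides thus total $z^\dagger Az+\kappa\,w^\dagger\Lambda w+2{\cal D}$.

On the right, $\sum_k|v^k|^2=2|z|^2+N|c|^2+4(1-1/N)|w|^2$ and $\sum_iv^k_i=-c-2w_k$. The right sides
thus total $\lambda[2|z|^2+(N-1)|c|^2+2\kappa|w|^2]$. We conclude that
\begin{equation}
X+\kappa Y+2{\cal D}\ge\lambda\left[(N-1)|c|^2+\kappa|w|^2+|z|^2\right]. \label{pair}
\end{equation}

\smallskip
\noindent{\it Comparison}

From (\ref{g}) and (\ref{theta}) we have
\begin{equation}
\theta_0\ge\frac{N+1}3,\qquad\theta_0\ge\theta_1,\qquad
2\theta_0-N\theta_2=2-N+(6N-8)g_1+(N^2-6N+6)g_2\ge\frac23+(N^2-6N+6)g_2 .
\end{equation}
For $N\ge5$ the last expression is positive, and for $N=3$ the term in $X$ is absent. In these cases
each coefficient on the left of (\ref{goal}) is at least its counterpart in (\ref{pair}), so
(\ref{goal}) holds.

For $N=4$ we have $\kappa=1$ and $12\theta_0/N\ge5$, but the coefficient of $X$ only obeys
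\[
\frac{\theta_0}{2\theta_2}\ge\frac{5/3+g_2}{2\,(2/3+g_2)}\ge\frac45 .
\]
Subtracting $4/5$ of (\ref{pair}), we see that (\ref{goal}) follows from
\begin{equation}
17{\cal D}+4\lambda(|w|^2+|z|^2)\ge3\lambda|c|^2 . \label{four}
\end{equation}
This is trivial for $\lambda=0$, so let $\lambda>0$. Applying (\ref{poinc}) to $(1,1,-1,-1)$ and its
permutations shows that, whenever the four states are split into two pairs, one of the four rates across
the split is at least $\lambda/4$. Take one such rate and call it $\gamma_{12}$. The split $12|34$ then
supplies a second, which we may call $\gamma_{13}$. Hence ${\cal D}\ge\lambda|y_{12}+y_{13}|^2/8$. By
(\ref{dec}),
\[
2c=(y_{12}+y_{13})-(w_1-w_4)+z_{14},
\]
with $|w_1-w_4|^2\le2|w|^2$ and $|z_{14}|^2\le|z|^2$. The Cauchy--Schwarz inequality gives
\[
4\lambda|c|^2\le\Big(\frac8{17}+\frac12+\frac14\Big)\left[17{\cal D}+4\lambda|w|^2+4\lambda|z|^2\right].
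\]
The numerical factor is less than $4/3$, which proves (\ref{four}). This completes the proof of
(\ref{gap}) for all $N$.

\medskip
\noindent{\it Discussion}

The Haar ensemble assumed in \cite{K} is a consequence of the evolution equation, and for weak
turbulence the approach to it can be computed. Equation (\ref{bound}) shows that no fluctuation or
correlation of the probabilities relaxes more slowly than the slowest mode of their means. The single
integral $\int\lambda\,d\tau$ therefore certifies depolarization of the entire ensemble. For three
flavors,
\begin{equation}
\lambda=\gamma_{12}+\gamma_{13}+\gamma_{23}-\sqrt{\gamma_{12}^2+\gamma_{13}^2+\gamma_{23}^2
-\gamma_{12}\gamma_{13}-\gamma_{12}\gamma_{23}-\gamma_{13}\gamma_{23}}\,.
\end{equation}
For large $\gamma_{23}$ this tends to $\frac32(\gamma_{12}+\gamma_{13})$, in agreement with
(\ref{cross}). If some rates vanish, so that the states fall into fixed uncoupled groups, then
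${\cal L}$ is a sum of commuting terms and (\ref{gap}) applies to each group. This is the block structure
conjectured in \cite{K}.

The results have limits. The proof at arbitrary amplitude requires a uniform mean density and gives no
rate. Equations (\ref{dens}), (\ref{cross}) and (\ref{bound}) are exact for the limiting ensemble
(\ref{ens}), which assumes weak turbulence and a profile without shocks. We have not compared them with
simulations, and we do not claim that they fit the $C_\star^2=0.3$ histograms of \cite{K}. Nor does
(\ref{gap}) settle the conjecture of \cite{AP}, which concerns jumps rather than diffusion. The
distribution for strong turbulence at finite depth remains open.

\begin{thebibliography}{99}
\bibitem{K} J. Kneller, arXiv:1004.1288 (2010).
\bibitem{KV} J. P. Kneller and C. Volpe, Phys. Rev. D {\bf 82}, 123004 (2010).
\bibitem{KM} J. P. Kneller and A. W. Mauney, arXiv:1302.3825.
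\bibitem{LB} F. N. Loreti and A. B. Balantekin, Phys. Rev. D {\bf 50}, 4762 (1994);
A. B. Balantekin, J. M. Fetter and F. N. Loreti, Phys. Rev. D {\bf 54}, 3941 (1996).
\bibitem{Fogli} G. L. Fogli, E. Lisi, A. Mirizzi and D. Montanino, JCAP {\bf 0606}, 012 (2006).
\bibitem{FG} A. Friedland and A. Gruzinov, arXiv:astro-ph/0607244.
\bibitem{Bao} Y. Bao, A. Addazi and S. Zha, arXiv:2601.20313.
\bibitem{AB} J.-P. Aguilar and N. Berglund, arXiv:0805.0869.
\bibitem{BBK} L. Banchi, D. Burgarth and M. J. Kastoryano, arXiv:1704.03041.
\bibitem{PK} G. C. Papanicolaou and W. Kohler, Commun. Pure Appl. Math. {\bf 27}, 641 (1974).
\bibitem{BGW} L. Borcea, J. Garnier and D. Wood, arXiv:1702.03921; J. Garnier, arXiv:1906.06735.
\bibitem{BY} P. Bourgade and H.-T. Yau, arXiv:1312.1301.
\bibitem{KS} S. Kim and F. Sau, arXiv:2303.16607.
\bibitem{AP} G. Alon and D. Puder, arXiv:2603.00353.
\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, arXiv:2609.10450.
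\bibitem{Bog} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical Society, 1998).
\bibitem{Nov} E. A. Novikov, Sov. Phys. JETP {\bf 20}, 1290 (1965).
\bibitem{KMP} E. G. Kalnins, W. Miller and S. Post, J. Phys. A {\bf 40}, 11525 (2007).
\bibitem{Hel} S. Helgason, {\it Groups and Geometric Analysis} (Academic Press, 1984).
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, J. Amer. Math. Soc. {\bf 23}, 831 (2010),
Theorem 1.1.
\bibitem{Cap} P. Caputo, ALEA Lat. Am. J. Probab. Math. Stat. {\bf 4}, 205 (2008).
\end{thebibliography}

\end{document}
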